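\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\oa}{\overline{a}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oc}{\overline{c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{GLOBAL REGULARITY FOR THE FUZZY LANDAU EQUATION WITH COULOMB POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
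The fuzzy Landau equation is the space inhomogeneous Landau equation in which collisions are delocalized by a kernel $\kappa(x-x_*)$. We prove that, with Coulomb interaction in dimension 3, it has a unique global smooth solution for smooth, rapidly decaying, nonnegative initial data of any size. The result holds on the torus and in the whole space, and for all very soft potentials. On the torus it covers every smooth positive even kernel and, for positive data, the usual compactly supported mollifiers. The proof combines a conditional regularity theorem with a Fisher information inequality for collisions between two different distributions.
\end{abstract}

\section{Introduction}

We are concerned with the global regularity of solutions $f=f(t,x,v)\geq0$ of the fuzzy Landau equation
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=\dv_v\int_{\X}\int_{\R^3}\kappa(x-x_*)\,a(v-v_*)\,(\nabla_v-\nabla_{v_*})\big[f(x,v)f(x_*,v_*)\big]\,dv_*\,dx_*,
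\end{equation}
where $x$ ranges over $\X=\T^3$ or $\X=\R^3$, $v\in\R^3$, the kernel $\kappa\geq0$ is even, and
\[
a(z)=|z|^{\gamma}\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad -3\leq\gamma\leq-2.
\]
The Coulomb potential corresponds to $\gamma=-3$. The choice $\kappa=\delta_0$ gives the inhomogeneous Landau equation, and smooth kernels give mollified versions of it which retain the conservation of mass, momentum and energy, and the H-theorem. This way of mollifying a kinetic equation goes back to Morgenstern \cite{Mor}. It was taken up by Erbar and He \cite{EH} for the Boltzmann equation and by Duong and He \cite{DH} for the Landau equation.

In the Coulomb case, with $g=\kappa\star_xf$, equation (\ref{eq:main}) takes the form
\[
\partial_tf+v\cdot\nabla_xf-(a\star_vg):\nabla_v^2f=8\pi gf.
\]
Averaging in $x$ does nothing to the behavior of the right hand side in $v$. The quadratic term which threatens blow-up in the space homogeneous equation is therefore still present, and it now interacts with transport.

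For the homogeneous equation, weak solutions (H-solutions) were constructed by Villani \cite{Vil}. Conditional regularity was obtained by Silvestre \cite{Sil}, by Gualdani and Guillen \cite{GG} and, in local form, by Ben Porat \cite{BP}. Guillen and Silvestre \cite{GS} then ruled out blow-up by showing that the Fisher information decreases. For $\kappa=\delta_0$ and Coulomb interaction, global regularity for large localized data remains open. We refer to \cite{GHS} for continuation criteria, to \cite{BCG} for singularities in the case of very hard potentials, and to \cite{GH} for the Fermi--Dirac variant, where the exclusion principle provides an $L^\infty$ bound.

For equation (\ref{eq:main}), global H-solutions are constructed in \cite{DH}, and uniqueness of bounded solutions is proved in \cite{Caj}. The work closest to ours is that of Gualdani, Guillen, Pavlovi\'c, Taskovi\'c and Zamponi \cite{GGPTZ}, who obtain global smooth solutions for moderately soft potentials and initiate the study of the Fisher information for this model. If $\kappa$ is constant, then $\int f\,dx$ solves the homogeneous equation and \cite{GS} applies to it. For nonconstant $\kappa$ and Coulomb interaction, whether smooth solutions can blow up has to our knowledge remained open.

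We show that they cannot. The precise statement is theorem \ref{thm:main}. The main obstacle is that particles at $x$ and at $x_*$ have different velocity distributions. This destroys a symmetry used in \cite{GS}, and without it their argument reaches only $\gamma^2\leq8$. Our proof has three steps.

1. We show that a bound on the Fisher information in $v$ implies bounds on all derivatives (theorem \ref{thm:cond}). Here we follow the strategy of \cite{BP}. The nonlocal coefficients are split into a near and a far field and estimated by Calder\'on--Zygmund theory, after which the equation is treated as a linear one and its regularity is bootstrapped.

2. We prove that Landau collisions between two arbitrary distributions decrease the sum of their Fisher informations, for $-3\leq\gamma\leq0$ (lemma \ref{lem:two}). The logarithm of a product $p(v)p_*(v_*)$ has the same Hessian in the center of mass as in the relative velocity, and this identity takes the place of the lost symmetry.

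3. We deduce that the hypothesis of the first step always holds (theorem \ref{thm:fisher}), and construct the solution.

\section{Preliminaries and Main Results}

\subsection{General Notations}

We write $\jp{v}=(1+|v|^2)^{1/2}$, and define $\jp{x}$ in the same way if $\X=\R^3$. If $\X=\T^3$ we put $\jp{x}=1$. The ball of radius $R$ about the origin of $\R^3$ is $B_R$. An integral without a domain is taken over all variables except time. We use two spaces of rapidly decaying functions on $\X\times\R^3$.

$\cS_{\mathrm{pol}}$: the Schwartz space. Its \emph{weights} are the functions $(\jp{x}+\jp{v})^k$, $k\in\mathbb{N}$.

$\cS_{\exp}$: the analogous space whose \emph{weights} are the functions $e^{k(\jp{x}+\jp{v})}$, $k\in\mathbb{N}$.

The letter $\cS$ stands for either of them. It consists of the smooth $f$ for which all the seminorms $\|\omega\,\partial_x^\ell\partial_v^nf\|_{L^2}$ are finite, where $\omega$ is a weight and $\ell,n$ are multi-indices. Bounded subsets of $\cS$ are relatively compact. In energy estimates we shall use
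\[
\omega_k=\jp{x}^k+\jp{v}^k\quad\text{for }\cS_{\mathrm{pol}},\qquad
\omega_k=\exp(ke^{-t}\jp{x})+\exp(ke^{-t}\jp{v})\quad\text{for }\cS_{\exp},
\]
with $k\geq1$. On a bounded time interval each weight is dominated by some $\omega_k$ and conversely, and
\begin{equation}\label{eq:weights}
(\partial_t+v\cdot\nabla_x)\omega_k\leq C\omega_k,\qquad|\nabla_v\omega_k|+|\nabla_v^2\omega_k|\leq C\omega_k.
\end{equation}
The first inequality holds because $|v|\,m(\jp{x})\leq\jp{x}m(\jp{x})+\jp{v}m(\jp{v})$ for every nondecreasing $m\geq0$.

For $f\geq0$ we set
\[
H(f)=\int f\log f,\qquad I_x(f)=\int\frac{|\nabla_xf|^2}{f},\qquad I_v(f)=\int\frac{|\nabla_vf|^2}{f},\qquad I=I_x+I_v,
\]
the integrands being zero where $f=0$. If $0\leq f\in\cS$, Taylor's formula bounds $|\nabla_{x,v}f|^2/f$ at a point by a constant times the supremum of $f+|\nabla_{x,v}^2f|$ on the unit ball around it. Hence this quotient decays rapidly and $I(f)<\infty$. The Sobolev inequality for $\sqrt{f(x,\cdot)}$ gives
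\begin{equation}\label{eq:sob}
\int_{\X}\|f(x,\cdot)\|_{L^3(\R^3)}\,dx\leq CI_v(f).
\end{equation}

\subsection{The Fuzzy Landau Equation and Regular Solutions}

Fix $\gamma\in[-3,-2]$. For $\eps\in[0,1]$ we define, suppressing $\eps$ from the notation,
\[
\alpha(r)=(\eps^2+r^2)^{\gamma/2},\qquad a(z)=\alpha(|z|)\big(|z|^2\,\mathrm{Id}-z\otimes z\big),\qquad b=\dv a=-2\alpha(|z|)z,\qquad c=-\dv b.
\]
Uniformly in $\eps$,
\begin{equation}\label{eq:kernel}
-3\leq\frac{r\alpha'(r)}{\alpha(r)}\leq0,\qquad|\nabla^ja(z)|\leq C_j|z|^{\gamma+2-j}.
\end{equation}
Moreover $c$ is a nonnegative measure. It equals $8\pi\delta_0$ if $\eps=0$ and $\gamma=-3$, and has density $6\alpha+2r\alpha'$ otherwise. Its mass on $B_1$ is $8\pi\alpha(1)\leq8\pi$, and $c\leq6$ outside $B_1$. If $\eps>0$, then $a$ is smooth and bounded together with all its derivatives.

Given $p=p(x,v)$, let $\oa^p,\ob^p,\oc^p$ be the convolutions in $v$ of $a,b,c$ with $\kappa\star_xp$, and put
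\[
Q(p,f)=\dv_v\big(\oa^p\nabla_vf-\ob^pf\big)=\oa^p:\nabla_v^2f+\oc^pf.
\]
We assume throughout that $\kappa\not\equiv0$ is even, nonnegative, smooth, and bounded together with all its derivatives. Then $Q:\cS\times\cS\to\cS$ is continuous, uniformly in $\eps$. We consider the equation
\begin{equation}\label{eq:eps}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0,
\end{equation}
which for $\eps=0$ is (\ref{eq:main}).

\begin{defn}
A \emph{regular solution} on $[0,T]$ is a nonnegative $f\in C^1([0,T];\cS)$ satisfying (\ref{eq:eps}).
\end{defn}

Write $f_*=f(x_*,v_*)$ and $z=v-v_*$. Since $\kappa$ is even, for $\varphi=\varphi(v)$ we have
\begin{equation}\label{eq:weak}
\int Q(f,f)\varphi=\int\kappa(x-x_*)ff_*\Big[a(z):\nabla^2\varphi(v)+b(z)\cdot\big(\nabla\varphi(v)-\nabla\varphi(v_*)\big)\Big].
\end{equation}
Thus regular solutions conserve mass, momentum and energy. Since $\frac{d}{dt}\int\jp{x}^2f\leq\int(\jp{x}^2+|v|^2)f$, they also satisfy
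\begin{equation}\label{eq:second}
\sup_{[0,T]}\int(\jp{x}^2+\jp{v}^2)f\leq C(T,f_0).
\end{equation}

\subsection{Known and New Results}

We first recall what is known in the absence of the variable $x$.

\begin{thm}[\cite{GS}]\label{thm:GS}
If $r|\alpha'(r)|\leq\sqrt{19}\,\alpha(r)$ for all $r>0$, then the Fisher information is nonincreasing along classical solutions of the space homogeneous Landau equation in $\R^3$ with kernel $\alpha(|z|)(|z|^2\,\mathrm{Id}-z\otimes z)$.
\end{thm}

The proof lifts the equation to a linear diffusion of $f(v)f(v_*)$ along the spheres on which $v+v_*$ and $|v-v_*|$ are constant. It applies when $\gamma^2\leq4\Lambda$, where $\Lambda$ is the constant in the integrated $\Gamma_2$ inequality of Bakry and \'Emery \cite{BE} on $S^2$. The product $f(v)f(v_*)$ is even on each sphere, and for even functions $\Lambda\geq19/4$. For general functions $\Lambda=2$, which leads to the condition $\gamma^2\leq8$ met in the study of mixtures \cite{JWY,Zhu}. We shall use the lifting, but not theorem \ref{thm:GS} itself.

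We work under any one of the following hypotheses, in which $L$ is a constant.

(A) $|\nabla\kappa|\leq L\kappa$, and $\cS=\cS_{\exp}$.

(B) $|\nabla\kappa|\leq L\kappa$ and $\kappa(x-y)\leq L\kappa(x)\jp{y}^L$ for all $x,y$, and $\cS=\cS_{\mathrm{pol}}$.

(C) $\X=\T^3$, $|\nabla\kappa|\leq L\kappa^{2/3}$, $\cS=\cS_{\mathrm{pol}}$, and $f_0>0$ on $\T^3\times\overline{B_1}$.

Hypothesis (A) includes $\kappa=e^{-\jp{x}}$ on $\R^3$. Hypothesis (B) includes $\kappa=\jp{x}^{-\lambda}$ on $\R^3$ for every $\lambda\geq0$, as well as every positive kernel on $\T^3$. Hypothesis (C) includes the standard compactly supported mollifier of any radius. Our main result is the following.

\begin{thm}\label{thm:main}
Let $-3\leq\gamma\leq-2$, let $\X=\T^3$ or $\R^3$, and let $0\leq f_0\in\cS$. Assume (A), (B) or (C). Then for every $T>0$ equation (\ref{eq:main}) has a unique regular solution on $[0,T]$ with initial datum $f_0$. These solutions define a global solution $f\in C^\infty([0,\infty);\cS)$.
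\end{thm}

\begin{rem}
There is no smallness or symmetry assumption, and under (A) and (B) the datum may vanish on open sets. The kernel may be arbitrarily concentrated, but our bounds deteriorate as $\kappa\to\delta_0$. The theorem therefore does not decide the case $\kappa=\delta_0$.
\end{rem}

From now on $f_0\not\equiv0$. Put $\kappa_*=\kappa$ under (A) or (B), and $\kappa_*=1$ under (C). In every case there is a function $\vartheta(y)$, dominated by a weight, such that
\begin{equation}\label{eq:kappa}
\kappa(x-y)\leq\kappa_*(x)\vartheta(y),\qquad\kappa_*(x)\vartheta(x)\geq1,\qquad|\nabla\kappa|\leq C\kappa^{2/3}.
\end{equation}

\section{Conditional Regularity}

\subsection{From Bounded Fisher Information to $\cS$}

In this section we prove

\begin{thm}\label{thm:cond}
Under the hypotheses of theorem \ref{thm:main}, let $\eps\in(0,1]$ and let $f$ be a regular solution of (\ref{eq:eps}) on $[0,T]$. Suppose that $I_v(f(t))\leq S_0$ for all $t\in[0,T]$. Then each seminorm of $f(t)$ in $\cS$ is bounded on $[0,T]$ by a constant which depends only on that seminorm and on $T,S_0,\gamma,\kappa,f_0$.
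\end{thm}

All constants in this section have the dependence just described. In particular they are independent of $\eps$. We call a function \emph{controlled} in a space if its product with each weight is bounded there by such a constant. We write $g=\kappa\star_xf$, drop the superscript $f$ from the coefficients, and let $\nabla$ and $\dv$ act on $v$.

We begin with the moments.

\begin{lem}\label{lem:moments}
The solution $f$ is controlled in $L^\infty_tL^1_{x,v}$.
\end{lem}

\begin{proof}
Let $\varphi$ be the summand of $\omega_k$ which depends on $v$. It is radially increasing and $|\nabla^2\varphi|\leq C\varphi$, so
\[
|\nabla\varphi(v)-\nabla\varphi(v_*)|\leq C|z|\big(\varphi(v)+\varphi(v_*)\big).
\]
Let $\varrho=\int f\,dx$. By (\ref{eq:weights}), (\ref{eq:kernel}) and (\ref{eq:weak}),
\[
\frac{d}{dt}\int\omega_kf\leq C\Big(1+\big\||z|^{\gamma+2}\star\varrho\big\|_{L^\infty}\Big)\int\omega_kf.
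\]
For any $G\geq0$ on $\R^3$, splitting the convolution at radius $R$ gives $|z|^{-1}\star G\leq R^{-1}\|G\|_{L^1}+CR\|G\|_{L^3}$. Since $|z|^{\gamma+2}\leq1+|z|^{-1}$, optimizing in $R$ yields
\begin{equation}\label{eq:potential}
\big\||z|^{\gamma+2}\star G\big\|_{L^\infty}\leq\|G\|_{L^1}+C\|G\|_{L^1}^{1/2}\|G\|_{L^3}^{1/2}.
\end{equation}
By (\ref{eq:sob}) we have $\|\varrho\|_{L^3}\leq CS_0$, and Gronwall's lemma concludes the proof.
\end{proof}

Next we bound the diffusion matrix from below. The first step of the proof is the classical argument of \cite{DV}, and the last is a logarithmic estimate in the manner of Moser \cite{Mos}.

\begin{prop}[Ellipticity]\label{prop:ell}
There is $c_0>0$ such that $\oa(t,x,v)\geq c_0\,\kappa_*(x)\jp{v}^{-3}\,\mathrm{Id}$ on $[0,T]\times\X\times\R^3$.
\end{prop}

\begin{proof}
1. It suffices to find constants $c_1,m_0,R>0$ and, for each $(t,x)$, a set $Y\subset\X$ such that
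\begin{equation}\label{eq:Y}
\kappa(x-y)\geq c_1\kappa_*(x)\quad\text{for }y\in Y,\qquad\int_{Y\times B_R}f(t)\geq m_0.
\end{equation}
Indeed, let $G=\int_Yf(t,y,\cdot)\,dy$, so that $g(t,x,\cdot)\geq c_1\kappa_*(x)G$ and $\|G\|_{L^3}\leq CS_0$. For a unit vector $\xi$ we have $a(z)\xi\cdot\xi=\alpha(|z|)|z\times\xi|^2$. The set $\{v_*\in B_R:|(v-v_*)\times\xi|\leq\eta\}$ has volume at most $2\pi R\eta^2$. By H\"older's inequality, the integral of $G$ over it is at most $m_0/2$ for some $\eta=\eta(m_0,R,S_0)>0$. On the rest of $B_R$ we have $a(v-v_*)\xi\cdot\xi\geq C^{-1}\eta^2\jp{v}^{-3}$, and the claim follows.

2. Under (A) or (B) we take $Y=\{\jp{y}\leq R\}$ with $R$ large. Then (\ref{eq:Y}) follows from $|\nabla\kappa|\leq L\kappa$, conservation of mass and (\ref{eq:second}).

3. Assume (C). Let $\zeta\in C_c^\infty(B_1)$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$, and let $u=\log(f+\delta)$ with $0<\delta\leq1$. Then
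\[
\frac{d}{dt}\int\zeta^2u=\int\zeta^2\,\oa\nabla u\cdot\nabla u-\int\oa\nabla u\cdot\nabla\zeta^2+\int\frac{f}{f+\delta}\,\ob\cdot\big(\nabla\zeta^2-\zeta^2\nabla u\big).
\]
Since $\ob=a\star\nabla g$ and $a\geq0$, the Cauchy--Schwarz inequality gives $|\ob\cdot\xi|^2\leq(\oa\xi\cdot\xi)\,J$ for all $\xi$, where $J=|a|\star(|\nabla g|^2/g)$. It also gives $|\nabla g|^2/g\leq\kappa\star_x(|\nabla f|^2/f)$. As $\int_{B_1}|a(v-v_*)|\,dv$ is bounded uniformly in $v_*$, we obtain
\[
\frac{d}{dt}\int\zeta^2u\geq-C\int_{\T^3\times B_1}(|\oa|+J)\geq-C(1+S_0).
\]
Initially $\int\zeta^2u\geq\int\zeta^2\log f_0>-\infty$, and at all times $\int\zeta^2u_+\leq\int\zeta^2(f+\delta)\leq C$. Letting $\delta\to0$, we find $\int_{\T^3\times B_{1/2}}(\log f(t))_-\leq C$. Choose $c_1>0$ so that $O=\{\kappa>c_1\}$ is nonempty, and take $Y=x-O$ and $R=1/2$. Jensen's inequality on $Y\times B_{1/2}$ now gives (\ref{eq:Y}).
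\end{proof}

To differentiate the coefficients we need the following form of the Calder\'on--Zygmund theorem.

\begin{thm}[\cite{Duo}, Chapter 5]\label{thm:CZ}
Suppose $K\in C_c^1(\R^3)$ satisfies $|K(z)|\leq\Lambda|z|^{-3}$, $|\nabla K(z)|\leq\Lambda|z|^{-4}$ and $|\int_{r<|z|<R}K|\leq\Lambda$ for all $0<r<R$. Then $\|K\star G\|_{L^p}\leq C_p\Lambda\|G\|_{L^p}$ for $1<p<\infty$.
\end{thm}

The second part of the next lemma is an $\eps$-Poincar\'e inequality in the sense of \cite{GG}.

\begin{lem}\label{lem:coef}
1. For every Schwartz function $G$ on $\R^3$ and $p\in\{2,4\}$,
\[
\|a\star G\|_{L^\infty}\leq C\|G\|_{L^1\cap L^2},\qquad\|\nabla a\star G\|_{L^\infty}\leq C\|G\|_{L^1\cap L^4},\qquad\|\nabla^2a\star G\|_{L^p}\leq C\|G\|_{L^1\cap L^p}.
\]

2. We have $|\oa|\leq C$. Moreover, for every $\eta>0$, every $(t,x)$ and every $\phi\in H^1(\R^3)$,
\begin{equation}\label{eq:form}
\int\oc\,\phi^2\,dv\leq\eta\int\oa\nabla\phi\cdot\nabla\phi\,dv+C_\eta\int\phi^2\,dv.
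\end{equation}
\end{lem}

\begin{proof}
1. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and write $a=\chi a+(1-\chi)a$. By (\ref{eq:kernel}), the far part $(1-\chi)a$ is bounded together with its gradient, and its Hessian is bounded in $L^2\cap L^4$. Its contributions are therefore at most $C\|G\|_{L^1}$. The near part satisfies $|\nabla^j(\chi a)|\leq C|z|^{-1-j}$ for $j\leq3$. Thus $\chi a$ is bounded in $L^2$ and $\nabla(\chi a)$ in $L^{4/3}$, which gives the first two estimates. By the divergence theorem, the integrals of $\nabla^2(\chi a)$ over annuli are uniformly bounded. Theorem \ref{thm:CZ} then gives the third estimate.

2. By (\ref{eq:kappa}) and H\"older's inequality in $v$,
\[
\|\jp{v}^3g(t,x,\cdot)\|_{L^2}\leq\kappa_*(x)\int_\X\|f(t,y,\cdot)\|_{L^3}^{3/4}\,\big\|\vartheta(y)^4\jp{v}^{12}f(t,y,\cdot)\big\|_{L^1}^{1/4}\,dy.
\]
The integral is bounded, by H\"older's inequality in $y$, (\ref{eq:sob}) and lemma \ref{lem:moments}. Together with part 1 this gives $|\oa|\leq C$. Next write $\oc=(c1_{B_1})\star g+(c1_{B_1^c})\star g$. The second term is bounded. Since $c1_{B_1}$ has mass at most $8\pi$, the product of the first term with $\jp{v}^3$ has $L^2_v$ norm at most $C\kappa_*(x)$. Hence
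\[
\int\oc\,\phi^2\,dv\leq C\kappa_*(x)\|\jp{v}^{-3/2}\phi\|_{L^4}^2+C\|\phi\|_{L^2}^2.
\]
We conclude by applying $\|\psi\|_{L^4}^2\leq\eta'\|\nabla\psi\|_{L^2}^2+C_{\eta'}\|\psi\|_{L^2}^2$ to $\psi=\jp{v}^{-3/2}\phi$ and using proposition \ref{prop:ell}.
\end{proof}

We can now regard the coefficients as given and estimate solutions of the linear equation.

\begin{lem}\label{lem:linear}
1. The solution $f$ is controlled in $L^\infty_tL^4_{x,v}$.

2. Let $h\in C^1([0,T];\cS)$ solve
\[
\partial_th+v\cdot\nabla_xh=Q(f,h)+\dv R+R_0.
\]
Suppose that $h(0)$ is controlled in $L^2_{x,v}$, and that $R$ and $R_0$ are controlled in $L^2_{t,x,v}$. Then $h$ is controlled in $L^\infty_tL^2_{x,v}$, and $\nabla h$ is controlled in $L^2_{t,x,v}$.
\end{lem}

\begin{proof}
Let $p\in\{2,4\}$ and $\omega=\omega_k$. Integrating by parts, with $\ob=\dv\oa$ and $\oc=-\dv\ob$, we get
\begin{align}
\int\omega h^{p-1}Q(f,h)={}&-(p-1)\int\omega h^{p-2}\,\oa\nabla h\cdot\nabla h-2\int h^{p-1}\,\oa\nabla h\cdot\nabla\omega\nonumber\\
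&+\frac1p\int h^p\big((p-1)\,\oc\,\omega-\oa:\nabla^2\omega\big).\label{eq:energy}
\end{align}
We use $|\oa|\leq C$ and (\ref{eq:weights}), and apply (\ref{eq:form}) to $\phi=\omega^{1/2}h^{p/2}$ with $\eta$ small. This bounds the right hand side by
\[
-\frac12\int\omega h^{p-2}\,\oa\nabla h\cdot\nabla h+C\int\omega h^p.
\]
Taking $h=f$ and $p=4$ proves part 1. For part 2 take $p=2$. By proposition \ref{prop:ell},
\[
\frac{d}{dt}\int\omega h^2+\frac{c_0}{2}\int\omega\,\kappa_*\jp{v}^{-3}|\nabla h|^2\leq C\int\omega h^2+C\int\omega\big(\kappa_*^{-1}\jp{v}^3|R|^2+R_0^2\big).
\]
By (\ref{eq:kappa}), the function $\kappa_*^{-1}\jp{v}^3$ is dominated by a weight. Since $k$ is arbitrary, Gronwall's lemma gives both assertions.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cond}]
We show that each $h=\partial_x^\ell\partial_v^nf$ satisfies the conclusion of part 2 of lemma \ref{lem:linear}. We argue by induction on $m=|n|$ and, for fixed $m$, on $|\ell|$. If $\ell=n=0$, the lemma applies with $R=0$ and $R_0=0$.

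Derivatives of $g$ in $x$ can be placed on $\kappa$. So for every $\ell'$, $j$ and $p\in\{2,4\}$ there is a weight $\omega$ such that
\[
\sup_x\|\partial_x^{\ell'}\nabla^jg(t,x,\cdot)\|_{L^1\cap L^p}\leq C\|\omega\nabla^jf(t)\|_{L^p_{x,v}}.
\]
We combine this with lemma \ref{lem:coef}, part 1 of lemma \ref{lem:linear} and the induction hypothesis. For every $\ell'$, the function $\partial_x^{\ell'}\nabla^i\oa$ is then bounded, uniformly in $(t,x)$,
\begin{equation}\label{eq:abounds}
\text{in }L^\infty_v\text{ if }i\leq1,\qquad\text{in }L^4_v\text{ if }i=2,\qquad\text{in }L^2_v\text{ if }3\leq i\leq m+1.
\end{equation}

Differentiating (\ref{eq:eps}), we find that $h$ solves the equation of lemma \ref{lem:linear}. The term $R_0$ comes from transport. It is a combination of derivatives of $f$ of order $m-1$ in $v$, and is controlled by the induction hypothesis. The term $R$ is a combination of components of
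\[
(\partial_x^{\ell'}\nabla^i\oa)\,(\partial_x^{\ell-\ell'}\nabla^jf),\qquad i+j=m+1,
\]
where $\ell'\neq0$ if $i=0$ or $m=0$.

If $i=0$ or $m=0$, the first factor is bounded, and the second is controlled in $L^2_{t,x,v}$ by the induction on $|\ell|$. Otherwise $i,m\geq1$, and the induction on $m$ shows that all $x$-derivatives of $f$ are controlled in $L^2_{t,x}H^m_v$. The second factor is then controlled in $L^2_{t,x}H^{i-1}_v$. The space $H^{i-1}(\R^3)$ is $L^2$ if $i=1$, embeds in $L^4$ if $i=2$, and embeds in $L^\infty$ if $i\geq3$. In each case (\ref{eq:abounds}) shows that the product is controlled in $L^2_{t,x,v}$. Lemma \ref{lem:linear} completes the induction.
\end{proof}

\section{From the Lifted Equation to Global Solutions}

We now remove the condition from theorem \ref{thm:cond} by proving

\begin{thm}\label{thm:fisher}
Under the hypotheses of theorem \ref{thm:main}, let $\eps\in(0,1]$ and let $f$ be a regular solution of (\ref{eq:eps}) on $[0,T]$. Then $I(f(t))\leq C$ on $[0,T]$, where $C$ depends only on $T,\gamma,\kappa$ and $f_0$.
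\end{thm}

As in \cite{GS}, we consider the operator
\[
\cL F=(\nabla_v-\nabla_{v_*})\cdot\big(a(v-v_*)(\nabla_v-\nabla_{v_*})F\big)
\]
and the coordinates $v=Z+y$, $v_*=Z-y$, $y=r\sigma$, with $r>0$ and $\sigma\in S^2$. We write $\nabla_\sigma$, $\dv_\sigma$ and $\Delta_\sigma$ for the intrinsic operators of $S^2$. Since $\nabla_v-\nabla_{v_*}=\nabla_y$, we have
\[
\cL=\beta(r)\Delta_\sigma,\qquad\beta(r)=4\alpha(2r),\qquad\Gamma(r):=\frac{r\beta'(r)}{\beta(r)}\in[-3,0].
\]
Let $F=e^U$ be a smooth function on $S^2$ and $k$ a number, both depending on a parameter $\theta$. Integration by parts gives
\begin{equation}\label{eq:param}
\int_{S^2}\Big[2U_\theta\,\partial_\theta(k\Delta_\sigma F)-U_\theta^2\,k\Delta_\sigma F\Big]d\sigma=-2\int_{S^2}F\Big[k|\nabla_\sigma U_\theta|^2+k_\theta\nabla_\sigma U\cdot\nabla_\sigma U_\theta\Big]d\sigma.
\end{equation}
The left hand side is the variation of $\int FU_\theta^2\,d\sigma$ in the direction $k\Delta_\sigma F$. By Bochner's formula, the variation of $\int F|\nabla_\sigma U|^2d\sigma$ in the same direction is
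\begin{equation}\label{eq:bochner}
-2k\int_{S^2}F\big(|\nabla_\sigma^2U|^2+|\nabla_\sigma U|^2\big)d\sigma.
\end{equation}

The following inequality is the heart of the proof. It uses no property of the potential other than smoothness, boundedness and $\Gamma\in[-3,0]$.

\begin{lem}\label{lem:two}
Let $\eps>0$. Let $p,p_*$ be smooth positive functions on $\R^3$, bounded by $C\jp{v}^{-20}$, such that all derivatives of positive order of $\log p$ and $\log p_*$ are bounded. Put $F=p(v)p_*(v_*)$ and $U=\log F$. Then
\begin{equation}\label{eq:two}
\iint\big(-2\Delta_{v,v_*}U-|\nabla_{v,v_*}U|^2\big)\,\cL F\,dv\,dv_*\leq0.
\end{equation}
\end{lem}

\begin{proof}
We have $F\leq C\jp{Z}^{-10}\jp{y}^{-10}$ and the derivatives of $U$ are bounded, which justifies all the integrations by parts below.

1. Let $\Pi=\mathrm{Id}-\sigma\otimes\sigma$, and define
\[
q=\nabla_\sigma U,\quad N=\nabla_\sigma^2U,\quad\tau=\tr N,\quad\rho=r\partial_rU,\quad s=\nabla_\sigma\rho=r\partial_rq,\quad P=r\,\Pi\nabla_ZU.
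\]
For vectors $e,e'$ tangent to $S^2$ at $\sigma$, let $E(e,e')=r\,e'\cdot\nabla_Z(q\cdot e)$. Then $|E|\leq r|\nabla_\sigma\nabla_ZU|$, where $|\cdot|$ is the Hilbert--Schmidt norm.

The left hand side of (\ref{eq:two}) is the variation of $\iint F|\nabla_{v,v_*}U|^2\,dv\,dv_*$ in the direction $\cL F$. This functional is a positive multiple of
\[
\int F\big(|\nabla_ZU|^2+|\partial_rU|^2+r^{-2}|\nabla_\sigma U|^2\big)\,r^2\,dr\,d\sigma\,dZ.
\]
We apply (\ref{eq:param}) with $k=\beta$ and $\theta=Z_1,Z_2,Z_3,r$, together with (\ref{eq:bochner}). The variation equals
\[
-2\int\beta F\Big(r^2|\nabla_\sigma\nabla_ZU|^2+|s|^2+\Gamma\,s\cdot q+|N|^2+|q|^2\Big)\,dr\,d\sigma\,dZ.
\]
It is therefore enough to prove that $\int\beta F\,\mathcal{D}\,dr\,d\sigma\,dZ\geq0$, where
\[
\mathcal{D}=|E|^2+|N|^2+|q|^2+|s|^2+\Gamma\,s\cdot q.
\]
Below, $X\simeq X'$ means $\int\beta F(X-X')\,dr\,d\sigma\,dZ=0$.

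2. We start with identities which hold for any $F$. Integrating $\dv_\sigma(F|q|^2q)$ and $\dv_\sigma(F(Nq-\tau q))$, and using $\dv_\sigma N-\nabla_\sigma\tau=q$, we get
\begin{align*}
X_1&:=|q|^4+\tau|q|^2+2N(q,q)\simeq0,\\
X_2&:=|N|^2-\tau^2+|q|^2+N(q,q)-\tau|q|^2\simeq0.
\end{align*}
Integrating $\dv_\sigma(F\tau q)$ and $\partial_r(r\beta F|q|^2)$, we get
\begin{equation}\label{eq:aux}
q\cdot\nabla_\sigma\tau\simeq-\tau^2-\tau|q|^2,\qquad\rho|q|^2\simeq-2s\cdot q-(1+\Gamma)|q|^2.
\end{equation}

3. We now use the product structure. Since $U=\log p(Z+y)+\log p_*(Z-y)$, we have $\nabla_Z^2U=\nabla_y^2U$. In polar coordinates,
\[
r^2\,\Pi(\nabla_y^2U)\Pi=N+\rho\,\Pi,\qquad r^2\,\Pi(\nabla_y^2U)\sigma=s-q.
\]
Consequently
\begin{equation}\label{eq:product}
r\dv_ZP=r^2\,\Pi:\nabla_Z^2U=\tau+2\rho,\qquad r^2\,\Pi(\nabla_Z^2U)\sigma=s-q.
\end{equation}
Integrating $r\dv_Z(F|q|^2P)$ thus gives
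\[
|P|^2|q|^2+2E(q,P)+(\tau+2\rho)|q|^2\simeq0.
\]
By the second relation in (\ref{eq:aux}), this becomes
\[
X_3:=|P|^2|q|^2+2E(q,P)+\tau|q|^2-4s\cdot q-2(1+\Gamma)|q|^2\simeq0.
\]

Next, the derivative of $\Pi$ in a tangent direction $e$ is $-(e\otimes\sigma+\sigma\otimes e)$. Differentiating the first identity in (\ref{eq:product}) along the sphere and using the second, we find
\[
(r^2\,\Pi:\nabla_Z^2)\,q=\nabla_\sigma(\tau+2\rho)+2(s-q)=\nabla_\sigma\tau+4s-2q.
\]
The vector $V=\frac r2\,\Pi\nabla_Z|q|^2$ satisfies $V\cdot P=E(q,P)$ and
\[
r\dv_ZV=|E|^2+q\cdot(r^2\,\Pi:\nabla_Z^2)\,q.
\]
Integrating $r\dv_Z(FV)$ and using the first relation in (\ref{eq:aux}), we obtain
\[
X_4:=|E|^2+E(q,P)-\tau^2-\tau|q|^2+4s\cdot q-2|q|^2\simeq0.
\]

4. Let $N^\circ=N-\frac\tau2\Pi$, so that $|N^\circ|^2=|N|^2-\frac12\tau^2$ and $N^\circ(q,q)=N(q,q)-\frac12\tau|q|^2$. Collecting terms, we have the pointwise identity
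\begin{align*}
\mathcal{D}+\tfrac{3}{16}X_1+\tfrac14X_2+\tfrac18X_3+\tfrac38X_4
={}&\Big[\tfrac{11}{8}|E|^2+\tfrac58E(q,P)+\tfrac18|P|^2|q|^2\Big]\\
&+\Big[\tfrac54|N^\circ|^2+\tfrac58N^\circ(q,q)+\tfrac{3}{16}|q|^4\Big]\\
&+\Big[|s|^2+(1+\Gamma)\,s\cdot q+\tfrac{1-\Gamma}{4}|q|^2\Big].
\end{align*}
We have $|E(q,P)|\leq|E||q||P|$ and $|N^\circ(q,q)|\leq|N^\circ||q|^2$. The discriminants of the three brackets are
\[
\tfrac{25}{64}-\tfrac{44}{64},\qquad\tfrac{25}{64}-\tfrac{60}{64},\qquad(1+\Gamma)^2-(1-\Gamma)=\Gamma(\Gamma+3).
\]
None of them is positive, because $-3\leq\Gamma\leq0$. Hence each bracket is nonnegative, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fisher}]
Since $f$ may vanish, we work with
\[
h=f+\delta\mu,\qquad\mu=\jp{x}^{-20}\jp{v}^{-20},\qquad0<\delta\leq1.
\]
All derivatives of positive order in $(x,v)$ of $u=\log h=\log\mu+\log(\delta+f/\mu)$ are bounded. Moreover,
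\[
\partial_th=-v\cdot\nabla_xh+Q(h,h)+\delta e,\qquad e=v\cdot\nabla_x\mu-Q(\mu,f)-Q(f,\mu)-\delta Q(\mu,\mu).
\]
Here $|e|+|\nabla_{x,v}e|\leq C'\jp{v}\mu$, where $C'$ may depend on $\eps$ and $f$ but not on $\delta$. Constants denoted by $C$ depend only on $T,\gamma,\kappa,f_0$. We estimate the contributions of the three terms of $\partial_th$ to the time derivatives of $H(h)$ and $I(h)$.

1. Transport contributes nothing to $H$ and $I_x$. To $I_v$ it contributes $-2\int h\nabla_xu\cdot\nabla_vu\leq I(h)$.

2. The contributions of $\delta e$ are bounded in absolute value by a constant, independent of $\delta$, times
\[
\delta\int\jp{v}\mu\big(1+|u|+|\nabla_{x,v}u|^2\big).
\]
We have $|u|\leq C'+|\log\delta|+|\log\mu|$ and $|\nabla_{x,v}u|\leq C+|\nabla_{x,v}f|/h$. Where $f=0$ its gradient vanishes, and where $f>0$,
\[
\delta\mu\,\frac{|\nabla_{x,v}f|^2}{h^2}\leq\frac{\delta\mu}{f+\delta\mu}\,\frac{|\nabla_{x,v}f|^2}{f}.
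\]
By dominated convergence, these contributions are bounded by a function $\eta_\delta(t)$ with $\int_0^T\eta_\delta\,dt\to0$ as $\delta\to0$.

3. For the collision term put $F=h(x,v)h(x_*,v_*)$ and $U=\log F$, so that
\[
Q(h,h)=\iint\kappa(x-x_*)\,\cL F\,dv_*\,dx_*.
\]
Exchanging $(x,v)$ and $(x_*,v_*)$ leaves $\kappa$, $F$ and $\cL$ unchanged. Set
\[
W=\beta F|\nabla_\sigma U|^2=F\,a(v-v_*)\xi\cdot\xi,\qquad\xi=\nabla_vu(x,v)-\nabla_vu(x_*,v_*).
\]
By symmetrization, the contribution to $H$ is $-D$, where $D=\frac12\int\kappa W\geq0$. In the same way, the contribution to $I_v$ is
\[
\int\big(-2\Delta_vu-|\nabla_vu|^2\big)Q(h,h)=\frac12\int\kappa(x-x_*)\big(-2\Delta_{v,v_*}U-|\nabla_{v,v_*}U|^2\big)\cL F.
\]
This is nonpositive, by lemma \ref{lem:two} applied for each $(x,x_*)$ to $p=h(x,\cdot)$ and $p_*=h(x_*,\cdot)$.

To find the contribution to $I_x$ we use (\ref{eq:param}) with $\theta=x_i$ and $k=\kappa(x-x_*)\beta$. By Young's inequality and (\ref{eq:kappa}), it satisfies
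\[
-2\sum_{i=1}^3\int\beta F\Big[\kappa|\nabla_\sigma U_{x_i}|^2+\partial_i\kappa\,\nabla_\sigma U\cdot\nabla_\sigma U_{x_i}\Big]\leq C\int\kappa^{1/3}W\leq CD^{1/3}\Big(\int W\Big)^{2/3}.
\]
With $\varrho=\int h\,dx$, the estimates (\ref{eq:sob}) and (\ref{eq:potential}) give
\[
\int W\leq4I_v(h)\,\big\||z|^{\gamma+2}\star\varrho\big\|_{L^\infty}\leq C\big(1+I_v(h)\big)^{3/2}.
\]

4. Altogether,
\[
\frac{d}{dt}H(h)\leq-D+\eta_\delta,\qquad\frac{d}{dt}I(h)\leq C\big(1+D^{1/3}\big)\big(1+I(h)\big)+\eta_\delta.
\]
We have $H(h(0))\leq C$. The inequality $h\log h\geq-h\psi-e^{-\psi}$ with $\psi=\jp{x}^2+\jp{v}^2$, together with (\ref{eq:second}), gives $H(h(T))\geq-C$. Thus $\int_0^TD\,dt\leq C$ for small $\delta$. Since $I(h(0))\leq I(f_0)+\delta I(\mu)$, Gronwall's lemma yields $I(h(t))\leq C$ for small $\delta$. We let $\delta\to0$ and use Fatou's lemma.
\end{proof}

It remains to produce solutions for $\eps>0$. This is standard, since the coefficients are then smooth and bounded in terms of the mass alone.

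\begin{prop}\label{prop:exist}
If $\eps>0$ and $0\leq f_0\in\cS$, then (\ref{eq:eps}) has a regular solution on every interval $[0,T]$.
\end{prop}

\begin{proof}
Let $0\leq p\in C([0,T];\cS)$ have the same mass as $f_0$ at all times, and consider
\begin{equation}\label{eq:lin}
\partial_tf+v\cdot\nabla_xf=Q(p,f),\qquad f(0)=f_0.
\end{equation}
All derivatives of $\oa^p$ and $\ob^p$ in $(x,v)$ are bounded independently of $p$. Given a weight $\omega$, the function $\phi=\omega(x,v)f(t,x+tv,v)$ should solve an equation
\[
\partial_t\phi=\dv_{x,v}(A\nabla_{x,v}\phi)+B\cdot\nabla_{x,v}\phi+B_0\phi
\]
with $A$ symmetric and nonnegative, and with coefficients that are bounded together with all their derivatives in $(x,v)$. Such an equation is uniquely solvable in every $H^j$, with estimates depending only on these bounds (see \cite{OR}). To see this, add $\nu\Delta_{x,v}$ and let $\nu\to0$. In the $H^j$ energy estimate, the only commutators not controlled by a direct integration by parts are
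\[
\int(\partial_iA)\nabla\psi\cdot\nabla\partial_i\psi=-\frac12\int(\partial_i^2A)\nabla\psi\cdot\nabla\psi,
\]
where $\psi$ is a derivative of $\phi$ of order $j-1$. These are bounded by $C\|\phi\|_{H^j}^2$.

Hence (\ref{eq:lin}) has a solution in $C^1([0,T];\cS)$, bounded independently of $p$. It conserves mass. By Kato's inequality its $L^1$ norm does not increase, so it is nonnegative.

Now let $f^0=f_0$, and let $f^{j+1}$ solve (\ref{eq:lin}) with $p=f^j$. Kato's inequality gives
\[
\|(f^{j+1}-f^j)(t)\|_{L^1}\leq\int_0^t\|Q(f^j-f^{j-1},f^j)\|_{L^1}\,dt'\leq C\int_0^t\|f^j-f^{j-1}\|_{L^1}\,dt'.
\]
The sequence therefore converges in $C([0,T];L^1)$. By the uniform bounds it converges in $C([0,T];\cS)$, and its limit is a regular solution.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
1. Fix $T>0$, and let $f_\eps$ be the solutions given by proposition \ref{prop:exist}. By theorem \ref{thm:fisher}, $I_v(f_\eps(t))$ is bounded uniformly in $\eps\in(0,1]$ and $t\in[0,T]$. By theorem \ref{thm:cond} and the equation, $f_\eps$ is bounded in $C^1([0,T];\cS)$. Along a sequence $\eps\to0$ it thus converges in $C([0,T];\cS)$ to some $f\geq0$.

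With $g=\kappa\star_xf$ we can write $Q(f,f)=\dv_v\big((a\star g)\nabla_vf-(a\star\nabla_vg)f\big)$. The kernels $a$ converge pointwise as $\eps\to0$ and are dominated by $C(1+|z|^{-1})$. So we may pass to the limit, and $f$ is a regular solution of (\ref{eq:main}).

2. Let $f_1,f_2$ be regular solutions of (\ref{eq:main}) with the same datum. Their difference $h$ satisfies
\[
\partial_th+v\cdot\nabla_xh=Q(f_1,h)+\oa^h:\nabla_v^2f_2+\oc^hf_2.
\]
Let $\omega=\omega_k$ with $k$ so large that $\sup_x\|\kappa\star_xh\|_{L^1_v\cap L^2_v}\leq C\|\omega^{1/2}h\|_{L^2}$ on $[0,T]$. Splitting $a$ and $c$ at $|z|=1$, we see that the norms of $\oa^h$ in $L^\infty_v$ and of $\oc^h$ in $L^2_v+L^\infty_v$ are at most $C\|\omega^{1/2}h\|_{L^2}$, uniformly in $x$. Since $f_2$ is bounded in $\cS$,
\[
\big\|\omega^{1/2}\big(\oa^h:\nabla_v^2f_2+\oc^hf_2\big)\big\|_{L^2}\leq C\|\omega^{1/2}h\|_{L^2}.
\]
The identity (\ref{eq:energy}) also holds for $\eps=0$. As $\oa^{f_1}\geq0$ and $\oc^{f_1}$ are bounded, it gives $\int\omega hQ(f_1,h)\leq C\int\omega h^2$. Hence $\frac{d}{dt}\int\omega h^2\leq C\int\omega h^2$, and $h=0$.

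3. By uniqueness, the solutions obtained for different $T$ agree and define a global solution. Since $Q$ is continuous and bilinear on $\cS$, repeated differentiation of the equation in time shows that $f\in C^\infty([0,\infty);\cS)$.
\end{proof}

\end{document}
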